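\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newenvironment{proof}{\medskip\noindent{\it Proof:\/} }{\qed}
\newenvironment{remark}{\medskip\noindent\underline{\it Remark:\/} }{\medbreak}
\newcommand{\I}{{\rm i}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\TR}{{\cal T}}
\newcommand{\OR}{{\cal O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Dt}{\Delta}
\newcommand{\om}{\omega}
\numberwithin{equation}{section}

\title{Ice states of layered networks and residual entropy:\\ a new upper bound in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

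\begin{abstract}
Pauling's estimate of $3/2$ states per molecule is a lower bound for the residual entropy of ice. We prove the upper bound $1.5175$, for hexagonal ice, cubic ice and every other stacking of the layers. It comes from a general inequality for four-valent networks. In two dimensions the same method gives exactly Lieb's constant.
\end{abstract}

\section{Introduction and main results}

The counting of ice states goes back to the 1930's. Bernal and Fowler \cite{BF} proposed that each bond between neighboring oxygen atoms carries one proton, and that each oxygen has two of its four protons close by. Pauling \cite{Pa} estimated that a crystal of $n$ molecules then has about $w^n$ states, with $w=3/2$. This accounted for the entropy which Giauque and Stout \cite{GS} found in ice near absolute zero. Onsager and Dupuis \cite{OD} showed that Pauling's value is a lower bound, and Lieb \cite{Li} solved the model on the square lattice, obtaining
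$$w_{\rm square}=(4/3)^{3/2}=1.5396\dots$$

No such solution is known in three dimensions. What is known about $w$ there comes mostly from approximate methods. These include the series of DiMarzio and Stillinger \cite{DS} and of Nagle \cite{Na}, the simulations of Berg, Muguruma and Okamoto \cite{BMO} and of Kolafa \cite{Ko}, and the tensor network computations of Vanderstraeten, Vanhecke and Verstraete \cite{VVV}. The most precise of them give $w\approx1.50746$. Nagle's estimate $1.50685\pm0.00015$ is sometimes quoted as a pair of inequalities, but it is an extrapolation, and it lies below the later values. For a survey, see \cite{Fi}.

Lower bounds are comparatively easy, because all terms of Nagle's series are positive. The upper bounds we know of come from inequalities for general graphs: Schrijver's \cite{Sc} gives $w\le\sqrt6$ and that of Las Vergnas \cite{LV} gives $w\le 2$. To our knowledge it had not been proved that real ice has less entropy than square ice.

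This paper supplies an upper bound to go with Pauling's lower bound. Can one prove that the ice rule alone yields an entropy within the experimental error? Is three-dimensional ice below square ice, however its layers are stacked? The answer to both questions is yes. We do not determine $w$ itself: our upper bound is about $1.2\%$ above Pauling's value, and about $0.7\%$ above the numerical one.

\medbreak
\noindent{\bf Networks and ice states}. A {\em network} $\Ga$ is a finite graph with $n$ vertices, in which multiple edges are allowed, as well as {\em legs}, i.e., edges attached at one end only. Every vertex carries exactly four edge-ends. An {\em ice state} is an orientation of all edges and legs, with two arrows entering and two leaving each vertex. We write $Z(\Ga)$ for the number of ice states, and $Z(\Ga;\tau)$ for the number of those with a prescribed orientation $\tau$ of the legs.

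\medbreak
\noindent{\bf Sweeps}. The four edge-ends at a vertex can be split into two unordered pairs in three ways. An ice state selects one of these {\em splittings} at each vertex, by separating the incoming arrows from the outgoing ones. We call an ice state without directed cycles a {\em sweep}. Several sweeps are {\em transversal} if, at every vertex, they select pairwise different splittings. So at most three sweeps can be transversal. The first result concerns two of them.

\begin{theorem}\label{Th2}
If a network with $n$ vertices has {\bf two transversal sweeps}, then for every $\tau$
$$Z(\Ga;\tau)\le (4/3)^{3n/2}.$$
The constant $(4/3)^{3/2}$ cannot be lowered.
\end{theorem}

No planarity or periodicity is assumed. A third sweep brings the constant much closer to $3/2$, and this is the main statement of the paper.

\begin{theorem}\label{Th3}
If a network with $n$ vertices has {\bf three transversal sweeps}, then for every $\tau$
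\begin{equation}\label{main}
Z(\Ga;\tau)\le (2.302775)^{n/2}<1.5175^{\,n}.
\end{equation}
\end{theorem}

\begin{remark}
A cycle has at least two sources or sinks in each sweep. With three transversal sweeps, each vertex of the cycle is a source or sink of the cycle in exactly one of them. So all cycles have length at least $6$, which is the length of the rings in ice. We do not know the best constant in Theorem \ref{Th3}.
\end{remark}

\noindent{\bf The layered model}. For each $\ell\in\BZ$ take a copy of the honeycomb lattice, with sublattices $A_\ell$ and $B_\ell$. Choose any bijection from $A_\ell$ to $B_{\ell+1}$, and join corresponding sites by a {\em vertical bond}. We call the resulting four-valent graph a {\em layered crystal}. The oxygen lattices of hexagonal ice Ih and of cubic ice Ic are of this form, and so are all periodic or disordered stackings of their layers. The lattice of ice Ic is the diamond lattice, on which the ice states are also the ground states of nearest-neighbor pyrochlore spin ice.

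A finite set $\Lambda$ of sites defines a network $\Ga_\Lambda$. Its edges are the bonds with both ends in $\Lambda$, and its legs are the $b(\Lambda)$ bonds with one end in $\Lambda$.

\begin{theorem}\label{ThIce}
For every layered crystal and every finite set $\Lambda$ of sites,
$$(3/2)^{|\Lambda|}\le Z(\Ga_\Lambda)\le 2^{\,b(\Lambda)}\,1.5175^{\,|\Lambda|}.$$
The same bounds hold after gluing the legs in pairs, and in particular for periodic boundary conditions.
\end{theorem}

\begin{corollary} ({\bf Residual entropy of ice}).\label{Cor}
Let $w$ be any limit point of $Z(\Ga_\Lambda)^{1/|\Lambda|}$ as $b(\Lambda)/|\Lambda|\to0$, in ice Ih, ice Ic or any other layered crystal. Then
$$1.5\le w\le1.5175<w_{\rm square}.$$
The molar entropy $R\log w$ therefore lies between $3.37$ and $3.47~{\rm J\,K^{-1}mol^{-1}}$.
\end{corollary}

This interval is contained in the calorimetric one, $3.41\pm0.19~{\rm J\,K^{-1}mol^{-1}}$, of Haida, Matsuo, Suga and Seki \cite{HMSS}.

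The proofs give complex weights to the three splittings. Each sweep turns the partition function into a product of operators, and so bounds it by a product of norms. For unit weights this only gives $2^n$. But different sweeps are efficient for different complex weights, and the maximum principle carries the resulting bounds back to unit weights.

The ingredients have well-known antecedents. Bounding a graph sum by operator norms along an acyclic orientation is a device used by Mingo and Speicher \cite{MS}. Passing from the boundary of a domain to an interior point is complex interpolation, for three norms in the form of Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW}. In two dimensions we use the standard trigonometric weights of the six-vertex model, whose unitarity underlies the inversion method of Stroganov \cite{St} and Baxter \cite{Ba}. The equilateral triangle enters much as in Carleson's form of Cardy's formula; see \cite{Sm}. The Yang--Baxter equation is not used, and this is why the argument is not confined to the plane.

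\section{Revisiting Pauling's estimate and the six-vertex weights}

For completeness we recall the classical proof of the lower bound; see \cite{OD,LW,Sc}.

\begin{lemma}\label{LemPauling}
Every network satisfies $Z(\Ga)\ge(3/2)^n$.
\end{lemma}

\begin{proof}
Choose at each vertex one of the three ways of pairing its edge-ends; there are $3^n$ choices. Call a choice compatible with an ice state if every pair consists of one incoming and one outgoing arrow. Each ice state is compatible with exactly $2^n$ choices. Each choice decomposes $\Ga$ into closed trails and trails ending in legs, and orienting these trails gives a compatible ice state. Hence $2^nZ(\Ga)\ge3^n$.
\end{proof}

\noindent{\bf The weights}. Suppose that $\Ga$ has transversal sweeps $\OR_0,\OR_1$, and possibly a third one $\OR_2$. At each vertex, label the three splittings by $0,1,2$, in such a way that $\OR_j$ selects the splitting $j$ everywhere. For an ice state $\sigma$, let $n_j(\sigma)$ be the number of vertices where it selects the splitting $j$. Fixing $\tau$, define for $a=(a_0,a_1,a_2)\in\BC^3$
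\begin{equation}\label{Zdef}
{\cal Z}(a):=\sum_{\sigma}a_0^{n_0(\sigma)}a_1^{n_1(\sigma)}a_2^{n_2(\sigma)},
\end{equation}
the sum being over the ice states which agree with $\tau$ on the legs. This polynomial is homogeneous of degree $n$, and so
\begin{equation}\label{diag}
{\cal Z}(c,c,c)=c^n\,Z(\Ga;\tau).
\end{equation}

\section{An inequality along a sweep}

For $\{j,k,l\}=\{0,1,2\}$, set
\begin{equation}\label{norm}
N_j(a):=\max\bigl(|a_j|,\ |a_k+a_l|,\ |a_k-a_l|\bigr).
\end{equation}

\begin{proposition}\label{PropSweep}
For each of the given sweeps $\OR_j$ and all $a\in\BC^3$,
$$|{\cal Z}(a)|\le N_j(a)^n.$$
\end{proposition}

\begin{proof}
Encode an orientation by writing $+$ on the edges and legs where it agrees with $\OR_j$, and $-$ elsewhere. At a vertex $v$, let $e_1,e_2$ be the edges entering $v$ in $\OR_j$, and $e_3,e_4$ those leaving it. The ice rule says that there are as many plus signs on $e_1,e_2$ as on $e_3,e_4$.

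The sign patterns $(++;++)$ and $(--;--)$ select the splitting $j$. The patterns $(+-;+-)$ and $(-+;-+)$ select the splitting $\{e_1,e_4\},\{e_2,e_3\}$, whose label we call $k$. The two remaining patterns select the splitting $l$. So the weight at $v$ is an entry of the matrix
$$
{\cal R}_v=\begin{pmatrix}a_j&0&0&0\\0&a_k&a_l&0\\0&a_l&a_k&0\\0&0&0&a_j\end{pmatrix}
:\ \BC^2_{e_1}\otimes\BC^2_{e_2}\to\BC^2_{e_3}\otimes\BC^2_{e_4}.
$$
This matrix is diagonal in a fixed orthonormal basis, with eigenvalues $a_j$, $a_j$ and $a_k\pm a_l$. Its operator norm is therefore $N_j(a)$.

Since $\OR_j$ has no directed cycle, we can number the vertices $v_1,\dots,v_n$ so that every edge points from a lower to a higher index. Let $C_0$ be the set of incoming legs. Obtain $C_m$ from $C_{m-1}$ by replacing the two edges entering $v_m$, which belong to $C_{m-1}$, by the two edges leaving $v_m$. Then $C_n$ is the set of outgoing legs. Define
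$$
L_m:\bigotimes_{e\in C_{m-1}}\BC^2_e\to\bigotimes_{e\in C_m}\BC^2_e
$$
to be ${\cal R}_{v_m}$ on the two replaced factors and the identity on the others. Then $\|L_m\|=N_j(a)$. Expanding the matrix product sums over all signs on the edges, so that
$$
{\cal Z}(a)=\langle\tau_{\rm out},\,L_n\cdots L_1\,\tau_{\rm in}\rangle ,
$$
where $\tau_{\rm in}$ and $\tau_{\rm out}$ are the unit basis vectors specified by $\tau$. The inequality follows.
\end{proof}

\section{The bound for two sweeps is Lieb's constant}

\noindent{\em Proof of Theorem \ref{Th2}}: On the strip $0\le\Re u\le1$, take
$$
a(u)=\tfrac{2}{\sqrt3}\Bigl(\sin\tfrac{2\pi(1-u)}3,\ \sin\tfrac{2\pi u}3,\ \sin\tfrac{2\pi}3\Bigr),
\qquad a(\tfrac12)=(1,1,1).
$$
For $u=\I s$ with $s\in\BR$, put $y=\pi s/3$. From $|\sin(\alpha+\I\beta)|^2=\sin^2\alpha+\sinh^2\beta$ we see that the three numbers in (\ref{norm}) have the same modulus for $j=0$, and that
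\begin{equation}\label{N0}
N_0(a(\I s))^2=1+\tfrac43\sinh^22y .
\end{equation}
Now introduce
$$
K(u):=\frac2{\sqrt3}\;\frac{\sin\frac{\pi(1+u)}3\;\sin^2\frac{\pi(1+2u)}4}{\cos\frac{\pi u}3\;\cos\frac{\pi(1-u)}3}.
$$
This function has neither zeros nor poles in the closed strip, and $K(1-u)=K(u)$. For $u=\I s$ one has
$$
\begin{aligned}
\bigl|\sin\tfrac{\pi(1+u)}3\bigr|^2&=\tfrac14(2\cosh2y+1),&
\bigl|\sin\tfrac{\pi(1+2u)}4\bigr|^2&=\tfrac12\cosh3y,\\
\bigl|\cos\tfrac{\pi(1-u)}3\bigr|^2&=\tfrac14(2\cosh2y-1),&
\bigl|\cos\tfrac{\pi u}3\bigr|^2&=\cosh^2y .
\end{aligned}
$$
Since $\cosh3y=(2\cosh2y-1)\cosh y$, it follows that
$$|K(\I s)|^2=\tfrac13(4\cosh^22y-1),$$
which equals (\ref{N0}). The map $u\mapsto1-u$ exchanges $a_0$ and $a_1$, and so likewise $|K(u)|=N_1(a(u))$ for $\Re u=1$.

As $|\Im u|\to\infty$, the modulus $|K(u)|$ is comparable to $e^{2\pi|\Im u|/3}$, uniformly in the strip. Hence the ratios $a_j(u)/K(u)$ are bounded, and so is the holomorphic function
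$$F(u):={\cal Z}(a(u))\,K(u)^{-n}.$$
Proposition \ref{PropSweep}, used with $\OR_0$ on the left boundary and with $\OR_1$ on the right one, gives $|F|\le1$ on both. By the three lines theorem $|F(\tfrac12)|\le1$, that is,
$$Z(\Ga;\tau)\le K(\tfrac12)^n=\Bigl(\frac8{3\sqrt3}\Bigr)^n=(4/3)^{3n/2}.$$

Finally, an $L\times L$ box of $\BZ^2$ has two transversal sweeps, one with arrows pointing right and up, the other with arrows pointing right and down. By Lieb's theorem \cite{Li,LW}, the $L\times L$ torus has $((4/3)^{3/2}+o(1))^{L^2}$ ice states for large even $L$. That number is at most $2^{2L}\max_\tau Z(\Ga;\tau)$ for the box $\Ga$. So the constant is optimal.\qed

\section{Sweeping the crystal and moving the weights into a triangle}

We first check that ice has the structure required in Theorem \ref{Th3}.

\begin{lemma}\label{LemCrystal}
For every finite set $\Lambda$ in a layered crystal, $\Ga_\Lambda$ has three transversal sweeps.
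\end{lemma}

\begin{proof}
Draw each layer as a regular honeycomb. The three neighbors of a site of $A_\ell$ in its layer are reached by unit vectors ${\bf e}_0,{\bf e}_1,{\bf e}_2$ at mutual angles $2\pi/3$. This divides the bonds of the layer into three classes. Define $\OR_j$ by directing

\smallskip
\noindent(i) the vertical bonds from $A_\ell$ to $B_{\ell+1}$,

\noindent(ii) the bonds of class $j$ from $A_\ell$ to $B_\ell$,

\noindent(iii) the bonds of the other two classes from $B_\ell$ to $A_\ell$.

\smallskip
\noindent This is an ice state, whose splitting at every site pairs the vertical bond with the bond of class $j$. The three splittings are thus different. A directed cycle cannot use a vertical bond, since these all increase $\ell$. It cannot stay within a layer either, because the scalar product of the position with ${\bf e}_j$ increases by $1$ along the arrows (ii) and by $\frac12$ along the arrows (iii).
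\end{proof}

\noindent{\bf The triangle}. With three sweeps, the strip is replaced by a domain with three sides. Let $\om=e^{2\pi\I/3}$, and let $\TR$ be the triangle with vertices $1,\om,\om^2$. Its sides are
$$S_j=\{z\in\TR:\ \Re(\om^jz)=-\tfrac12\},\qquad j=0,1,2 .$$
On $\partial\TR$ we use the rotation invariant variables
\begin{equation}\label{tx}
t=|z|^2\in[\tfrac14,1],\qquad x=4t-1\in[0,3].
\end{equation}
For $z\in S_0$ we have $\bar z=-1-z$, and therefore
\begin{equation}\label{side}
z^2+z+t=0,\qquad 1+2z\in\I\BR,\qquad |1+2z|^2=x .
\end{equation}

Given a polynomial $P$, set
$$\Dt(z):=\frac{P(\om z)-P(\om^2z)}{\I\sqrt3}.$$
We call $P$ {\em admissible} if

\smallskip
\noindent{\bf (A)} $P(z)+P(\om z)+P(\om^2z)=3$ identically,

\noindent{\bf (B)} $P$ is purely imaginary on $S_0$,

\noindent{\bf (C)} $3|\Dt|^2\le9+|P|^2$ on $S_0$.

\smallskip
\noindent Condition (A) means that $P(0)=1$ and that $P$ contains no other power of $z^3$. Under this condition, $\Dt$ is obtained from $P-1$ by changing the signs of the terms $z^2,z^5,z^8,\dots$

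Let $\langle\cdot\rangle$ denote the average over $\partial\TR$ with respect to harmonic measure seen from $0$. A function given on $S_0$ is extended to the other two sides by rotation before averaging.

\begin{proposition}\label{PropTriangle}
If $\Ga$ has three transversal sweeps and $P$ is admissible, then
$$Z(\Ga;\tau)\le\Bigl(\frac{9+\langle\,|P|^2\rangle}{4}\Bigr)^{n/2},$$
where $|P|^2$ stands for its restriction to $S_0$, extended by rotation.
\end{proposition}

\begin{proof}
Set $r_j(z)=\frac13P(\om^jz)$ and $a_j(z)=1-r_j(z)$. By (A) we have $r_0+r_1+r_2=1$, and hence
$$a(0)=(\tfrac23,\tfrac23,\tfrac23),\qquad a_k+a_l=1+r_j,\qquad a_k-a_l=r_l-r_k .$$
Let $z\in S_j$, so that $\zeta=\om^jz\in S_0$. Conditions (B) and (C) give
$$|1\pm r_j(z)|^2=1+\tfrac19|P(\zeta)|^2,\qquad
|r_k(z)-r_l(z)|^2=\tfrac13|\Dt(\zeta)|^2\le1+\tfrac19|P(\zeta)|^2 .$$
Applying Proposition \ref{PropSweep} with the sweep $\OR_j$ on the side $S_j$, we obtain
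$$|{\cal Z}(a(z))|\le\bigl(1+\tfrac19|P(\zeta)|^2\bigr)^{n/2}.$$
Now ${\cal Z}(a(z))$ is a polynomial in $z$, so the logarithm of its modulus is subharmonic. Its value at $0$ is at most its boundary average. Together with (\ref{diag}) and the concavity of the logarithm, this yields
$$
\log\bigl((\tfrac23)^nZ(\Ga;\tau)\bigr)\le\tfrac n2\bigl\langle\log(1+\tfrac19|P|^2)\bigr\rangle\le\tfrac n2\log\bigl(1+\tfrac19\langle|P|^2\rangle\bigr),
$$
which is the assertion.
\end{proof}

\noindent{\bf Three exact averages}. Harmonic measure will only enter through the following identities.

\begin{lemma}\label{LemMoments}
With $x$ as in (\ref{tx}),
$$\langle x\rangle=\tfrac13,\qquad\langle15x^2-x^3\rangle=4,\qquad\langle126x^2-84x^3+9x^4\rangle=11 .$$
\end{lemma}

\begin{proof}
For $m=3,6,9$, the function $\Re\,(2z)^m$ is harmonic, invariant under $z\mapsto\om z$, and zero at the origin. So its average vanishes. On $S_0$ we have $2z=-1\pm\I\sqrt x$, and the three functions are
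$$3x-1,\qquad1-15x+15x^2-x^3,\qquad-1+36x-126x^2+84x^3-9x^4 .$$
Setting their averages equal to zero gives the result.
\end{proof}

\begin{remark}
The simplest admissible polynomial is $P=1+2z$. Here $|P|^2=x$ and $\Dt=2z$, and (C) reads $12t\le8+4t$. Proposition \ref{PropTriangle} then gives $Z(\Ga;\tau)\le(7/3)^{n/2}$. Since $\sqrt{7/3}=1.5275\dots$, this already puts three-dimensional ice strictly below square ice.
\end{remark}

\section{An admissible polynomial of degree eleven}

For the linear polynomial, condition (C) is strict except at the corners, which leaves room for improvement. By (\ref{side}), every polynomial of the form
\begin{equation}\label{ansatz}
P(z)=(1+2z)\,\Phi(-z-z^2),
\end{equation}
with $\Phi$ real, satisfies (B), and on $S_0$ one has
\begin{equation}\label{Pmod}
|P|^2=x\,\Phi(t)^2 .
\end{equation}
For $\deg\Phi\le5$, condition (A) leaves two free parameters. We choose them so that (C) is close to an equality near the middle of the side, where harmonic measure is concentrated:
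\begin{equation}\label{Phi}
\Phi(t):=1-0.45\,t-0.177\,t^2+0.192\,t^3+0.1\,t^4+0.008\,t^5 .
\end{equation}
From here on, all decimal coefficients are exact.

\begin{proposition}\label{PropAdm}
The polynomial defined by (\ref{ansatz}) and (\ref{Phi}) is admissible.
\end{proposition}

\begin{proof}
Expanding (\ref{ansatz}) gives
$$
\begin{aligned}
P(z)={}&1+2.45\,z+1.173\,z^2-1.745\,z^4-1.49\,z^5\\
&+1.056\,z^7+0.66\,z^8-0.088\,z^{10}-0.016\,z^{11}.
\end{aligned}
$$
The terms $z^3,z^6,z^9$ are absent, so (A) holds, and
$$
\begin{aligned}
\Dt(z)={}&2.45\,z-1.173\,z^2-1.745\,z^4+1.49\,z^5\\
&+1.056\,z^7-0.66\,z^8-0.088\,z^{10}+0.016\,z^{11}.
\end{aligned}
$$
It remains to prove (C).

\medbreak
\noindent{\bf (i) Reduction to one real variable}. On $S_0$, repeated use of $z^2=-z-t$ gives $\Dt=A(t)z+B(t)$, where
$$
\begin{aligned}
A(t)&=8.678-18.048\,t+16.722\,t^2-6.016\,t^3+0.68\,t^4-0.016\,t^5,\\
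B(t)&=6.228\,t-12.993\,t^2+8.784\,t^3-1.86\,t^4+0.168\,t^5 .
\end{aligned}
$$
By (\ref{side}), $4|\Dt|^2=(A-2B)^2+(4t-1)A^2$. Using also (\ref{Pmod}) and multiplying out, we find
$$
\begin{aligned}
4\bigl(9+|P|^2-3|\Dt|^2\bigr)&=36+(4t-1)(4\Phi^2-3A^2)-3(A-2B)^2\\
&=(1-t)\,U(t),
\end{aligned}
$$
with
$$
\begin{aligned}
U(t)={}&32-203.5332\,t+374.235672\,t^2-101.32188\,t^3-88.445408\,t^4\\
&-0.991744\,t^5+27.028992\,t^6-0.679296\,t^7-1.4848\,t^8\\
&+0.086528\,t^9+0.002048\,t^{10}.
\end{aligned}
$$

\noindent{\bf (ii) Positivity of $U$ on $[\frac14,1]$}. On this interval the terms of degree at least five add up to at least $t^5(24t-1)>0$. Therefore
$$U(t)\ge V(t):=32-203.54\,t+374.2\,t^2-101.4\,t^3-88.5\,t^4 .$$
For $\frac14\le t\le\frac12$ we have $V''(t)=748.4-608.4\,t-1062\,t^2\ge178$. Moreover $V(\frac13)>0.88$ and $|V'(\frac13)|<1$. With $h=t-\frac13$, Taylor's formula gives
$$V(t)\ge0.88-|h|+89h^2>0 .$$
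For $\frac12\le t\le1$ the function $V'$ is concave, and $V'(\frac12)=50.36>0$. So $V'$ changes sign at most once, from plus to minus, and $V$ is smallest at an endpoint. Since $V(\frac12)=5.57375$ and $V(1)=12.76$, it is positive there as well. Condition (C) follows.
\end{proof}

\section{The boundary average}

We now estimate $\langle x\Phi^2\rangle$ by comparing $x\Phi^2$ with a combination of the three polynomials in Lemma \ref{LemMoments}.

\begin{lemma}\label{LemAverage}
For $\Phi$ as in (\ref{Phi}), one has $\langle x\,\Phi(t)^2\rangle\le0.2111$.
\end{lemma}

\begin{proof}
Substituting $t=(1+x)/4$, we get
$$
\begin{aligned}
\Phi={}&0.8798359375-0.1240234375\,x\\
&+x^2\bigl(0.000359375+0.004640625\,x+0.0004296875\,x^2+0.0000078125\,x^3\bigr).
\end{aligned}
$$
On $[0,3]$ the bracket is positive and increasing, with value $0.018359375$ at $x=3$. Hence
$$0<\Phi\le0.88-0.124\,x+0.0184\,x^2,$$
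and, upon squaring,
\begin{equation}\label{square}
\Phi^2\le0.7744-0.21824\,x+0.04776\,x^2-0.0045632\,x^3+0.00033856\,x^4 .
\end{equation}
Set
$$M(x):=0.7746-0.219\,x+0.0524\,x^2-0.0045\,x^3 .$$
For $0\le x\le3$, the difference between $M$ and the right hand side of (\ref{square}) equals
$$
\begin{aligned}
0.0002-0.00076\,x+0.00464\,x^2+0.0000632\,x^3-0.00033856\,x^4&\\
\ge0.0002-0.00076\,x+0.0015\,x^2&.
\end{aligned}
$$
The last quadratic has negative discriminant, and so $\Phi^2\le M$. On the other hand,
$$xM(x)=0.7746\,x-0.0104\,(15x^2-x^3)-0.0005\,(126x^2-84x^3+9x^4).$$
Lemma \ref{LemMoments} then gives $\langle xM\rangle=0.2582-0.0416-0.0055=0.2111$.
\end{proof}

\noindent{\em Proof of Theorem \ref{Th3}}: By Proposition \ref{PropAdm}, we may use the polynomial (\ref{ansatz}) in Proposition \ref{PropTriangle}. From (\ref{Pmod}) and Lemma \ref{LemAverage},
$$Z(\Ga;\tau)\le\Bigl(\frac{9.2111}4\Bigr)^{n/2}=(2.302775)^{n/2}.$$
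Since $1.5175^2=2.30280625$, this is (\ref{main}).\qed

\noindent{\em Proof of Theorem \ref{ThIce} and Corollary \ref{Cor}}: Lemma \ref{LemPauling} gives the lower bound, with or without gluing. By Lemma \ref{LemCrystal}, Theorem \ref{Th3} applies to $\Ga_\Lambda$, and summing over the $2^{b(\Lambda)}$ orientations $\tau$ of the legs gives the upper bound. Gluing legs in pairs only restricts the allowed $\tau$, so the upper bound persists. Taking $|\Lambda|$-th roots, as $b(\Lambda)/|\Lambda|\to0$, we arrive at $1.5\le w\le1.5175$.\qed

\end{document}
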